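\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cost}{{\tt cost}}
\newcommand{\opt}{{\tt opt}}
\newcommand{\OPT}{{\tt OPT}}
\newcommand{\I}{{\cal I}}
\renewcommand{\L}{{\cal L}}
\newcommand{\bO}{{\mathbb O}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\ctd}{{\mathbb C}}
\newcommand{\actd}{A^{\ctd}}
\newcommand{\cs}{c^\star}
\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}
\begin{document}

\title{Tight Bounds for the Constrained $k$-means and $k$-median Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the usual $k$-means and $k$-median problems, every point joins its nearest center. Side constraints, such as bounds on the cluster sizes, destroy this property. A general remedy is to compute a \emph{list} of $k$-tuples of centers which contains a $(1+\eps)$-approximate tuple for any partition of the data. Bhattacharya, Jaiswal and Kumar gave lists of size $2^{\tilde O(k/\eps)}$ for $k$-means and $2^{\tilde O(k/\eps^{O(1)})}$ for $k$-median, and a lower bound of $2^{\tilde\Omega(k/\sqrt\eps)}$ for $k$-means.
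We show that the optimal list size is $k^{\Theta(k/\eps)}$ for all $k\ge2$ and all small $\eps$. This holds for $k$-means, for $k$-median, and for every other fixed power $z\ge 1$ of the Euclidean distance. One list serves all partitions at once. It can be found in randomized time $O(ndk)+d\cdot k^{O(k/\eps)}$, or in deterministic time $\poly(n,d)\cdot k^{O(k/\eps)}$. The lower bound extends to adaptive algorithms that access the constraints through a partition algorithm.
Our upper bound is new even without constraints: for $k$-median it improves the best known dependence on $k$ and $\eps$ from $2^{\tilde O(k/\eps^2)}$ to $2^{O((k\log k)/\eps)}$, which nearly matches a recent conditional lower bound of Karthik and Minzer.
\end{abstract}

\section{Introduction}

A center based clustering problem asks for $k$ centers that represent a dataset $X\subset\R^d$ well. A point $x$ served by a center $c$ pays $\|x-c\|^z$, and the total payment is to be minimized. The case $z=2$ is the $k$-means problem, the case $z=1$ is the $k$-median problem, and the general case is known as $(k,z)$-clustering. When nothing else is required, each point goes to its nearest center.

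Many applications do require something else. Clusters may have to be large enough, or small enough, or diverse. Ding and Xu~\cite{dx15} captured such requirements in the \emph{constrained} clustering problem, where the clustering must belong to a given family $\ctd$ of partitions of $X$. The family comes with a \emph{partition algorithm} $\actd$, which takes $k$ centers and returns the member of $\ctd$ that is cheapest for them. The task that remains is to find good centers.

Bhattacharya, Jaiswal and Kumar~\cite{bjk} isolated this task as the \emph{list} problem. Given $X$, $k$ and $\eps$, we must output a list $\L$ of $k$-tuples of centers such that, for every partition $\{O_1,\dots,O_k\}$ of $X$, some $(c_1,\dots,c_k)\in\L$ satisfies, after reordering,
\begin{equation}\label{eq:list}
\sum_{i=1}^k\sum_{x\in O_i}\|x-c_i\|^z\le(1+\eps)\sum_{i=1}^k\min_{c\in\R^d}\sum_{x\in O_i}\|x-c\|^z .
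\end{equation}
Running $\actd$ on each tuple then solves the constrained problem, whatever $\ctd$ is. They asked how short the list can be and how quickly it can be found. For $k$-means they placed its size between $2^{\tilde\Omega(k/\sqrt\eps)}$ and $(k/\eps)^{O(k/\eps)}$, and for $k$-median they gave the upper bound $2^{\tilde O(k/\eps^{O(1)})}$. Their algorithm succeeds with probability $1/2$ for each fixed partition.

We determine the list size up to the constant factor in the exponent. It is $k^{\Theta(k/\eps)}$ for every fixed $z\ge1$. Thus the exponent is linear in $1/\eps$ even for $k$-median, a factor $\log k$ in the exponent is necessary, and a factor $\log(1/\eps)$ is not.

\subsection{Related work}

The lists of Ding and Xu~\cite{dx15} have size $(\log n)^{O(k)}2^{\poly(k/\eps)}$, and~\cite{bjk} removed the dependence on $n$. For $k$-means, Feng et al.~\cite{fhhw} gave a smaller list, and Bhattacharya et al.~\cite{bgjk} showed that all the sampling can be done in one round from a constant factor solution. Both bounds are still of the form $(k/\eps)^{O(k/\eps)}$.

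Without constraints, $k$-means has $(1+\eps)$-approximation algorithms with running time $2^{\tilde O(k/\eps)}\poly(n,d)$~\cite{fms,jky}, improving on~\cite{kss}. For $k$-median, the best bound recorded in the recent paper of Karthik and Minzer~\cite{km} is $2^{\tilde O(k/\eps^2)}\poly(n,d)$. Building on~\cite{ckss}, they prove under the Almost Exponential Time Hypothesis that neither problem can be $(1+\eps)$-approximated in time $2^{(k/\eps)^{1-\beta}}\poly(n,d)$, for any constant $\beta>0$ and a wide range of $k$ and $\eps$. For $k$-median this leaves the exponent of $1/\eps$ open. The best deterministic algorithm we know of, due to Cohen-Addad, Saulpic and Schwiegelshohn~\cite{css}, takes time $2^{k^2\log^3k/\eps^{O(1)}}\poly(n,d)$.

Our list is the $k$-th power of a set of candidate centers. Such sets go back to the approximate centroid sets of Matou\v{s}ek~\cite{mat}, whose size depends on $n$ and $d$. Dimension-free candidates can be obtained from spans of a few input points~\cite{sv}, or by enumerating runs of stochastic subgradient descent with importance sampling~\cite{cmd}. The size of our set depends on neither $n$ nor $d$, and is optimal in $k$ and $\eps$.

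\subsection{Preliminaries}

We fix $z\ge1$, and constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $z$. The input $X$ is a multi-set of $n$ points, and a tuple of centers may contain repetitions. Running times are in the real RAM model, with powers computed at unit cost.

For $Y\subseteq X$ and $C\subset\R^d$, let $\Phi_C(Y)=\sum_{x\in Y}\min_{c\in C}\|x-c\|^z$. We write $\Phi_c$ for $\Phi_{\{c\}}$, and put $\Delta(Y)=\min_{c}\Phi_c(Y)$. For a clustering $\bO=\{O_1,\dots,O_k\}$, let $\opt_k(\bO)=\sum_i\Delta(O_i)$. For a tuple $C=(c_1,\dots,c_k)$, let $\cost_C(\bO)$ be the minimum of $\sum_i\Phi_{c_{\sigma(i)}}(O_i)$ over permutations $\sigma$. Finally, $\OPT=\min_\bO\opt_k(\bO)$ is the unconstrained optimum. \emph{$D^z$-sampling} with respect to a set $A$ picks $x\in X$ with probability $\Phi_A(\{x\})/\Phi_A(X)$. If $\Phi_A(X)=0$, it picks $x$ uniformly.

We start from a rough solution, supplied by the following known results.

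\begin{fact}\label{fact:seed}
A set $A$ of at most $k$ points with $\Phi_A(X)\le\alpha\cdot\OPT$ can be computed
\begin{itemize}
\item[(a)] with $\alpha=O(\log k)$, in time $O(ndk)$ and with probability at least $0.9$, by iterated $D^z$-sampling \textup{(\cite[Theorem 5.1]{av} and Markov's inequality)};
\item[(b)] with $\alpha=O(1)$, in deterministic time $\poly(n,d)$ \textup{(\cite{gt}; see also~\cite{mp})}.
\end{itemize}
\end{fact}

The next fact is the variance computation behind the sampling lemma of Inaba et al.~\cite{inaba}. It holds because the cross terms vanish and the mean minimizes the expected squared distance.

\begin{fact}\label{fact:var}
If $Y_1,\dots,Y_m$ are pairwise independent random vectors and $y$ is any point, then
$\E\|\sum_i(Y_i-\E Y_i)\|^2\le\sum_i\E\|Y_i-y\|^2$.
\end{fact}

\subsection{Our results}

\begin{theorem}\label{thm:upper}
Given $X$, $k\ge2$ and $0<\eps\le1$, a randomized algorithm finds a set $F$ of $k^{O(1/\eps)}$ points in time $O(ndk)+d\cdot k^{O(1/\eps)}$ such that the following holds with probability at least $3/4$. For every nonempty $O\subseteq X$ there is a point $c\in F$ with
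\begin{equation}\label{eq:main}
\Phi_c(O)\le\Big(1+\frac\eps2\Big)\Delta(O)+\frac{\eps}{2k}\cdot\OPT .
\end{equation}
In this event the list $\L=F^k$, of size $k^{O(k/\eps)}$, satisfies~\eqref{eq:list} for all clusterings of $X$. A deterministic algorithm finds such a set $F$ in time $\poly(n,d)\cdot k^{O(1/\eps)}$.
\end{theorem}

The claim about $\L$ follows by summing~\eqref{eq:main} over the clusters, since $\OPT\le\opt_k(\bO)$.

\begin{corollary}\label{cor:ptas}
Constrained $(k,z)$-clustering has a $(1+\eps)$-approximation algorithm that makes $k^{O(k/\eps)}$ calls to $\actd$. The remaining work takes time $nd\cdot k^{O(k/\eps)}$ if we allow failure probability $1/4$, and time $\poly(n,d)\cdot k^{O(k/\eps)}$ deterministically.
\end{corollary}
\begin{proof}
Call $\actd$ on every $C\in\L$ and keep the cheapest answer. If $\bO^\star$ is optimal in $\ctd$, then some $C\in\L$ has $\cost_C(\bO^\star)\le(1+\eps)\opt_k(\bO^\star)$, and the answer for this $C$ costs no more. \qed
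\end{proof}

Taking $\actd$ to be the Voronoi partition gives the same bounds without constraints. For $k$-median, this closes the gap in the exponent of $1/\eps$ left in~\cite{km}. For $k$-means, the gain in list size is the removal of $\log(1/\eps)$ from the exponent, which matters when $1/\eps$ is superpolynomial in $k$. For example, $2$-means and $2$-median can both be approximated in time $nd\cdot2^{O(1/\eps)}$.

Neither the list size nor the number of calls can be improved.

\begin{theorem}\label{thm:lower}
There is $\eps_0=\eps_0(z)>0$ such that for all $k\ge2$ and $0<\eps\le\eps_0$ there is a dataset $X$ of $O(k/\eps)$ points with the following properties.
\begin{itemize}
\item[(a)] There is a family of Voronoi partitions of $X$ such that any list satisfying~\eqref{eq:list} for half of them has size $k^{\Omega(k/\eps)}$.
\item[(b)] Consider a randomized algorithm that accesses $\ctd$ only by calls to $\actd$ and membership tests, chosen adaptively. If it finds a $(1+\eps)$-approximate member of $\ctd$ with probability at least $1/2$ for every $\ctd$ and $\actd$, then it makes $k^{\Omega(k/\eps)}$ queries in the worst case.
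\end{itemize}
\end{theorem}

By averaging, part (a) also applies to randomized lists that succeed with probability $1/2$ for each fixed clustering.

\subsection{Our Techniques}

Fix an unknown cluster $O$ with optimal center $\cs$. We want to describe a good center for $O$ using $O((\log k)/\eps)$ bits.

The first step is to replace the objective by a quadratic one. As in Weiszfeld's method~\cite{weis}, $\cs$ is a weighted mean of $O$ with weights $\|x-\cs\|^{z-2}$. After a truncation of the weights, moving the center by $h$ costs about $W\|h\|^2$, where $W$ is the total weight. This quadratic growth is the reason that $O(1/\eps)$ points suffice, where subgradient methods use $1/\eps^2$. The difficulty is that the weights are unknown and range over many scales.

We write each point as a nearby \emph{anchor} plus a \emph{residual}. The anchors are the rough solution $A$ and one extra sampled point. Using known centers as proxies is an idea of~\cite{dx15,bjk}, and sampling from one fixed rough solution is from~\cite{bgjk}. The weighted mean of the anchors is close to an average of $O(1/\eps)$ anchors, which is cheap to guess.

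For the residuals, we show that the weights never have to be guessed. In the analysis we thin a sequence of $D^z$-samples so that a residual $u$ of weight $w$ is kept with frequency proportional to $w\|u\|^2$. The plain sum of the \emph{inverted} residuals $u/\|u\|^2$ then estimates the weighted mean up to a scalar. Inverting once more turns this scalar into an integer of size $O(1/\eps)$. The kept samples tend to occur early in the sequence, so their positions take $O((\log k)/\eps)$ bits in total. The thinning rule is a simple relative of the rejection sampling schemes of~\cite{hjmr,le}, which encode a sample by its index in a shared sequence.

For each $O$, this gives a ball of good centers which one round of sampling hits with fair probability. Vitali's covering argument shows that hitting a few of these balls is enough for all $O$. Only pairwise independence is used, so the algorithm can be derandomized.

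The lower bound uses the simplex instance of~\cite{bjk}, with clusters of size $\Theta(1/\eps)$ instead of $1/\sqrt\eps$ and with every point doubled. If one tuple of centers were cheap for two very different clusterings, it would be cheap for their mixture, which separates many twins. But such a mixture is expensive for all centers. The mixtures also serve as decoys against adaptive algorithms.

Section~\ref{sec:algo} states the randomized algorithm and Section~\ref{sec:analysis} analyzes it. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:det} gives the deterministic algorithm.

\section{The Algorithm}\label{sec:algo}

Let $\alpha\ge1$ be the factor in Fact~\ref{fact:seed}, and let $\gamma\ge1$ be the constant in Lemma~\ref{lem:ball} below. Set
\[
K=\lceil\alpha k\rceil,\qquad M=\lceil2\gamma/\eps\rceil,\qquad H=(10e^zK)^{48M},\qquad T=\lceil MH\rceil .
\]
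Let $\I$ be the family of all finite sets $I$ of positive integers such that
\[
\prod_{i\in I}\Big(2+\frac iM\Big)\le H .
\]
Every $I\in\I$ is contained in $\{1,\dots,T\}$. Define the \emph{inversion} $\iota(v)=v/\|v\|^2$ for $v\ne0$, and $\iota(0)=0$. The algorithm appears in Figure~\ref{fig:algo}. A call to {\bf Candidates} returns exactly
\[
Z=(|A|+1)^M\cdot|\I|\cdot(30M+1)
\]
points, counted with multiplicity.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
{\bf List-centers$(X,k,\eps)$}
\begin{itemize}
\item[(1)] Compute $A$ using Fact~\ref{fact:seed}(a), and set $F\leftarrow A$.
\item[(2)] Repeat $N=\lceil8MK\ln(80MKZ)\rceil$ times:
\begin{itemize}
\item[(a)] Draw $b,x_1,\dots,x_T$ independently by $D^z$-sampling w.r.t.\ $A$.
\item[(b)] Add the output of {\bf Candidates$(b,x_1,\dots,x_T)$} to $F$.
\end{itemize}
\item[(3)] Return $F$.
\end{itemize}
{\bf Candidates$(b,x_1,\dots,x_T)$}
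\begin{itemize}
\item[(1)] Let $A'$ be the multi-set $A\cup\{b\}$. Write $a(x)$ for the point of $A'$ nearest to $x$, with ties broken by a fixed rule.
\item[(2)] For each $I\in\I$, compute $V_I=\sum_{i\in I}\iota\big(x_i-a(x_i)\big)$.
\item[(3)] For all $a_1,\dots,a_M\in A'$, all $I\in\I$ and all $\ell\in\{0,1,\dots,30M\}$, output
\[
\frac{a_1+\dots+a_M}{M}+\ell\cdot\iota(V_I).
\]
\end{itemize}
\end{minipage}}
\caption{Computing the candidate centers. The list is $F^k$.}\label{fig:algo}
\end{figure}

\begin{lemma}\label{lem:size}
The set $F$ has size $k^{O(1/\eps)}$, and the running time is $O(ndk)+d\cdot k^{O(1/\eps)}$.
\end{lemma}
\begin{proof}
Since $\sum_{i\ge1}(2+i/M)^{-2}\le\int_0^\infty(2+t/M)^{-2}\,dt=M/2$, we have
\[
|\I|\le H^2\sum_{I\in\I}\prod_{i\in I}\Big(2+\frac iM\Big)^{-2}\le H^2\prod_{i\ge1}\bigg(1+\Big(2+\frac iM\Big)^{-2}\bigg)\le H^2e^{M/2}.
\]
As $K=O(k\log k)$ and $k\ge2$, each of $T$, $|\I|$, $Z$ and $N$ is at most $k^{O(1/\eps)}$. The family $\I$ is closed under taking subsets, so we can enumerate it by adding one index at a time. After $O(ndk)$ preprocessing, a sample costs $O(\log n)$ time by binary search, and $N(T+1)\log n\le N^2(T+1)^2+\log^2n$. All other work takes time $d\cdot k^{O(1/\eps)}$. \qed
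\end{proof}

\section{Analysis}\label{sec:analysis}

We now prove the randomized part of Theorem~\ref{thm:upper}. Fix $A$ with $\Phi_A(X)\le\alpha\cdot\OPT$, and let $D_x$ be the distance from $x$ to $A$. For a nonempty $O\subseteq X$, define
\[
\Lambda=\Delta(O)+\Phi_A(X)/K\le\Delta(O)+\OPT/k .
\]
To establish~\eqref{eq:main}, it is enough to find $c\in F$ with
\begin{equation}\label{eq:goal}
\Phi_c(O)\le\Delta(O)+\gamma\Lambda/M .
\end{equation}
If $\Lambda=0$, then $O$ consists of copies of a point of $A\subseteq F$, and~\eqref{eq:goal} holds. We therefore consider only sets $O$ with $\Lambda>0$. In the first two subsections $O$ is fixed, and sums over $x$ range over $O$ unless stated otherwise.

\subsection{A ball of good centers}

Fix an optimal center $\cs$ for $O$, and put $r_x=\|x-\cs\|$. Order the points of $O$ by nondecreasing $r_x$. Let $P$ be the longest prefix, possibly empty, with
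\[
\sum_{x\in P}D_x^z\le\frac{\Phi_A(X)}{MK}.
\]
Define $\eta>0$ by $|O|\eta^z=\Lambda/M$. The truncated distances are
\[
\rho_x=\max(r_x,\eta,D_x)\ \text{ for }x\in P,\qquad\rho_x=\max(r_x,\eta)\ \text{ for }x\in O\setminus P .
\]
Let $J=\{x\in O:\rho_x>r_x\}$. Then
\begin{equation}\label{eq:rho}
\sum_{x\in J}\rho_x^z\le|O|\eta^z+\sum_{x\in P}D_x^z\le\frac{2\Lambda}{M},\qquad\text{and so}\qquad\sum_x\rho_x^z\le3\Lambda .
\end{equation}
Now set
\[
w_x=\rho_x^{z-2},\qquad W=\sum_xw_x,\qquad\mu=\frac1W\sum_xw_xx,\qquad s=\sqrt{\frac{\Lambda}{MW}} .
\]
None of these quantities depends on the samples drawn in Step (2). We write $B(y,r)$ for the closed ball with center $y$ and radius $r$.

\begin{lemma}\label{lem:ball}
There is a constant $\gamma\ge1$, depending only on $z$, such that every $c\in B(\mu,45s)$ satisfies~\eqref{eq:goal}.
\end{lemma}
\begin{proof}
Since $\cs$ minimizes a sum of convex functions, we can choose subgradients $zg_x$ of $c\mapsto\|c-x\|^z$ at $\cs$ with $\sum_xg_x=0$. If $r_x>0$, then $g_x=r_x^{z-2}(\cs-x)$. If $r_x=0$, then $g_x=0$ for $z>1$, and $\|g_x\|\le1$ for $z=1$. Hence $\|g_x\|\le\rho_x^{z-1}$ for all $x$, and $g_x=w_x(\cs-x)$ for $x\notin J$. By Cauchy--Schwarz and~\eqref{eq:rho},
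\[
W\|\cs-\mu\|=\Big\|\sum_{x\in J}\big(w_x(\cs-x)-g_x\big)\Big\|\le2\sum_{x\in J}\rho_x^{z-1}\le2\sqrt{W\cdot\frac{2\Lambda}{M}}\le3Ws .
\]
So $h=c-\cs$ has norm at most $48s$. We have $\Phi_c(O)-\Delta(O)=\sum_xR_x$, where
\[
R_x=\|c-x\|^z-r_x^z-z\langle g_x,h\rangle .
\]
For every $x$ there is the crude bound $R_x\le(\rho_x+\|h\|)^z+z\rho_x^{z-1}\|h\|$. We distinguish three cases.
\begin{itemize}
\item[(i)] $\|h\|\le\rho_x/2$ and $x\notin J$. Along the segment from $\cs$ to $c$, the distance to $x$ stays in $[\rho_x/2,3\rho_x/2]$. The Hessian of $\|y\|^z$ has norm $O(\|y\|^{z-2})$, so Taylor's theorem gives $R_x\le O(w_x\|h\|^2)$.
\item[(ii)] $\|h\|\le\rho_x/2$ and $x\in J$. The crude bound gives $R_x\le O(\rho_x^z)$.
\item[(iii)] $\|h\|>\rho_x/2$. The crude bound gives $R_x\le O(\|h\|^z)$. If $z\le2$, then $\|h\|^{z-2}\le(\rho_x/2)^{z-2}\le2w_x$. If $z>2$, then $W\ge|O|\eta^{z-2}$, so $s\le\eta\le\rho_x$ and $\|h\|^{z-2}\le48^{z-2}w_x$. Either way, $R_x\le O(w_x\|h\|^2)$.
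\end{itemize}
Adding up, $\sum_xR_x\le O\big(W\|h\|^2+\sum_{x\in J}\rho_x^z\big)=O(\Lambda/M)$. \qed
\end{proof}

\subsection{Hitting the ball}

With Section~\ref{sec:det} in mind, we assume less about the samples than the algorithm provides. Call a random tuple $(b,x_1,\dots,x_T)$ \emph{admissible} if
\begin{itemize}
\item all entries have the same distribution $p$, and $4\Phi_A(X)\,p(x)\ge D_x^z$ for all $x\in X$;
\item $x_1,\dots,x_T$ are pairwise independent, and $b$ is independent of $(x_1,\dots,x_T)$.
\end{itemize}
We will show that, on an admissible tuple, {\bf Candidates} has a fair chance of returning a point of $B(\mu,9s)$.

Let $u_x=x-a(x)$ be the residual of $x$, and let $\delta_x=\|u_x\|$. These depend on $b$, and $\delta_x\le D_x$ always holds. Say that $b$ is \emph{good} if $\delta_x\le2\rho_x$ for every $x\in O$.

\begin{lemma}\label{lem:b}
The point $b$ is good with probability at least $1/(4MK)$.
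\end{lemma}
\begin{proof}
For $x\in P$ we have $\delta_x\le D_x\le\rho_x$, whatever $b$ is. This settles the case $P=O$. Otherwise, by the maximality of $P$, the first $|P|+1$ points of $O$ have total $p$-mass at least $1/(4MK)$. If $b$ is one of them, then every $x\in O\setminus P$ satisfies $\delta_x\le\|x-b\|\le r_x+r_b\le2r_x$. \qed
\end{proof}

Condition on a good $b$, and split $\mu=\bar a+\bar u$, where
\[
\bar a=\frac1W\sum_xw_x\,a(x),\qquad\bar u=\frac1W\sum_xw_xu_x .
\]
We approximate the two parts separately.

\begin{lemma}\label{lem:anchor}
There are $a_1,\dots,a_M\in A'$ whose average is within distance $6s$ of $\bar a$.
\end{lemma}
\begin{proof}
Draw each $a_j$ independently, taking $a(x)$ with probability $w_x/W$. We have $\|a(x)-\cs\|\le\delta_x+r_x\le3\rho_x$. By Fact~\ref{fact:var} and~\eqref{eq:rho}, the expected squared distance from the average to $\bar a$ is at most $\frac{9}{MW}\sum_x\rho_x^z\le27s^2$. \qed
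\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:key}
With probability at least $1/2$ over $x_1,\dots,x_T$, some $I\in\I$ satisfies $\|s^2V_I-\bar u\|\le2s$.
\end{lemma}
\begin{proof}
For the purposes of this proof, extend the sequence by independent samples $x_{T+1},x_{T+2},\dots$ from $p$. Let $O^+=\{x\in O:\delta_x>0\}$. For $x\in O^+$ we have $p(x)>0$, and we define
\[
\kappa_x=\frac{w_x\delta_x^2}{Ws^2}=\frac{Mw_x\delta_x^2}{\Lambda},\qquad N_x=\frac{\kappa_x}{p(x)} .
\]
Build a random set $I$ as follows. If $x_i\notin O^+$, leave $i$ out. If $x_i=x\in O^+$, put $i$ into $I$ with probability
\[
\min\big(1,\max(0,N_x-i+1)\big),
\]
using a fresh coin. These probabilities sum to $N_x$ over $i\ge1$. Consequently, for each $x\in O^+$,
\begin{itemize}
\item the expected number of $i\in I$ with $x_i=x$ is $p(x)N_x=\kappa_x$;
\item every such $i$ is smaller than $N_x+1$.
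\end{itemize}
In particular, only finitely many indices can ever be chosen.

\smallskip\noindent\emph{The set $I$ gives a good estimate.}
Let $Y_i=\iota(u_{x_i})$ if $i\in I$, and $Y_i=0$ otherwise. The $Y_i$ are pairwise independent, and their sum $V$ satisfies
\[
\E V=\sum_{x\in O^+}\kappa_x\frac{u_x}{\delta_x^2}=\frac{\bar u}{s^2},\qquad\sum_i\E\|Y_i\|^2=\sum_{x\in O^+}\frac{\kappa_x}{\delta_x^2}\le\frac1{s^2}.
\]
Fact~\ref{fact:var} gives $\E\|s^2V-\bar u\|^2\le s^2$. By Markov's inequality, $\|s^2V-\bar u\|\le2s$ with probability at least $3/4$.

\smallskip\noindent\emph{The set $I$ belongs to $\I$.}
For $x\in O^+$, put $\theta_x=\delta_x/(2\rho_x)$, which lies in $(0,1]$ because $b$ is good. From $D_x\ge\delta_x$ and $\Phi_A(X)\le K\Lambda$ we get $p(x)\ge\delta_x^z/(4K\Lambda)$. Therefore
\[
\frac{N_x}{M}\le4K\rho_x^{z-2}\delta_x^{2-z}=4K(2\theta_x)^{2-z}\le8K\theta_x^{-z}.
\]
So every $i\in I$ with $x_i=x$ satisfies $2+i/M\le3+8K\theta_x^{-z}\le10K\theta_x^{-z}$. Also $\kappa_x=4M\theta_x^2\rho_x^z/\Lambda$. Using $\theta^2\ln(1/\theta)\le1$ on $(0,1]$ and then~\eqref{eq:rho}, we obtain
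\begin{align*}
\E\sum_{i\in I}\ln\Big(2+\frac iM\Big)&\le\frac{4M}{\Lambda}\sum_{x\in O^+}\rho_x^z\,\theta_x^2\Big(\ln(10K)+z\ln\frac1{\theta_x}\Big)\\
&\le12M\big(\ln(10K)+z\big)=\tfrac14\ln H .
\end{align*}
By Markov's inequality, $I\in\I$ with probability at least $3/4$.

\smallskip
Both events occur with probability at least $1/2$. When they do, $I\subseteq\{1,\dots,T\}$ and $V=V_I$. The event in the statement depends only on $x_1,\dots,x_T$, so the lemma follows. \qed
\end{proof}

The algorithm does not know $s$. The second inversion takes care of this.

\begin{lemma}\label{lem:scale}
If $\|s^2V-\bar u\|\le2s$, then $\|\ell\cdot\iota(V)-\bar u\|\le3s$ for some $\ell\in\{0,1,\dots,30M\}$.
\end{lemma}
\begin{proof}
We may assume that $V\ne0$. Put $t=s^2\|V\|^2$, so that $s^2V=t\cdot\iota(V)$ and $\|\iota(V)\|=s/\sqrt t$. By convexity and~\eqref{eq:rho},
\[
\|\bar u\|^2\le\frac1W\sum_xw_x\delta_x^2\le\frac{12\Lambda}{W}=12Ms^2 .
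\]
Hence $t=\|s^2V\|^2/s^2\le(\sqrt{12M}+2)^2\le30M$. Take $\ell=\lfloor t\rfloor$. Then $t-\ell\le\min(t,1)\le\sqrt t$, and so $\|\ell\cdot\iota(V)-s^2V\|\le s$. \qed
\end{proof}

Lemmas~\ref{lem:b}--\ref{lem:scale} combine to give the following.

\begin{corollary}\label{cor:hit}
On an admissible tuple, {\bf Candidates} outputs a point of $B(\mu,9s)$ with probability at least $q=1/(8MK)$.
\end{corollary}

\subsection{All clusters at once}

Write $\mu_O$ and $s_O$ to show the dependence on $O$, and let $B_O=B(\mu_O,9s_O)$. Go through these finitely many balls in order of nondecreasing radius, and select a ball whenever it is disjoint from all those selected before.

One call to {\bf Candidates} outputs $Z$ points, so it hits at most $Z$ selected balls. By Corollary~\ref{cor:hit}, it hits each of them with probability at least $q$. Taking expectations, there are at most $Z/q$ selected balls. The probability that one of them is missed in all $N$ rounds is at most $(Z/q)e^{-qN}\le1/10$.

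Suppose that $F$ hits every selected ball. Each $B_O$ meets a selected ball of radius at most $9s_O$, and that ball lies inside $B(\mu_O,27s_O)$. By Lemma~\ref{lem:ball}, $F$ contains a point satisfying~\eqref{eq:goal} for $O$. Counting the failure probability in Fact~\ref{fact:seed}(a), the algorithm succeeds with probability at least $0.8$. Together with Lemma~\ref{lem:size}, this proves the randomized part of Theorem~\ref{thm:upper}.

\section{Lower Bound}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. Let $m=\lfloor1/(256\eps)\rfloor$ and $d=km$. We choose $\eps_0$ so that $m$ exceeds a sufficiently large constant, and in particular $m\ge8$. The dataset $X$ consists of two copies of each standard basis vector $e_1,\dots,e_d$ of $\R^d$.

Call $f:[d]\to[k]$ \emph{balanced} if it takes every value exactly $m$ times. For balanced $f$ and $g$, let $\bO(f,g)$ be the clustering that puts the first copy of $e_i$ into cluster $f(i)$ and the second into cluster $g(i)$. Write $\bO(f)=\bO(f,f)$. This is the Voronoi partition induced by its own cluster means, since $e_i$ has squared distance $1-1/m$ from the mean of its cluster and $1+1/m$ from the other means. By symmetry, $U=\opt_k(\bO(f))$ does not depend on $f$.

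Let $h(f,g)$ be the number of $i$ with $f(i)\ne g(i)$. The \emph{decoys} are the members of
\[
\bD=\{\bO(f,g):h(f,g)\ge d/32\}.
\]
This family is nonempty because $k\ge2$.

\begin{lemma}\label{lem:decoy}
Every $\bO\in\bD$ has $\opt_k(\bO)>(1+\eps)U$.
\end{lemma}
\begin{proof}
Consider a cluster $O$ of some $\bO(f,g)$. Suppose that it contains $\lambda_i\in\{0,1,2\}$ copies of $e_i$, and that $\lambda_i=1$ for exactly $\nu$ indices. Then $\sum_i\lambda_i=2m$ and $\sum_i\lambda_i^2=4m-\nu$. The mean $y=\frac1{2m}\sum_i\lambda_ie_i$ has $\|y\|^2=(4m-\nu)/(4m^2)\le1/m$. We have $\|e_i-y\|^2=1+t_i$, where
\[
t_i=\|y\|^2-\frac{\lambda_i}{m}=O(1/m),\qquad\sum_i\lambda_it_i=-2+\frac{\nu}{2m}.
\]
It follows that
\[
\Phi_y(O)=\sum_i\lambda_i(1+t_i)^{z/2}=2m-z+\frac{z\nu}{4m}+O(1/m).
\]

Next we check that $y$ is almost optimal. Since $\sum_i\lambda_i(y-e_i)=0$, the gradient of $c\mapsto\Phi_c(O)$ at $y$ equals $z\sum_i\lambda_i\xi_i(y-e_i)$, where $\xi_i=(1+t_i)^{z/2-1}-1=O(1/m)$. Its norm is at most
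\[
z\Big|\sum_i\lambda_i\xi_i\Big|\,\|y\|+z\Big(\sum_i\lambda_i^2\xi_i^2\Big)^{1/2}=O(m^{-1/2}).
\]
An optimal center lies in the convex hull of $O$, and hence within distance $\sqrt2$ of $y$. By convexity, $\Delta(O)\ge\Phi_y(O)-O(m^{-1/2})$.

The values of $\nu$ over the $k$ clusters add up to $2h(f,g)$. So, for large enough $m$,
\[
\Big|\opt_k(\bO(f,g))-k(2m-z)-\frac{z\,h(f,g)}{2m}\Big|\le\frac{k}{512}.
\]
Taking $g=f$ shows that $U\le2km$, and so $\eps U\le k/128$. If $h(f,g)\ge km/32$, then $\opt_k(\bO(f,g))\ge U+k/64-k/256>U+k/128$. \qed
\end{proof}

For a tuple $C=(c_1,\dots,c_k)$, let $\beta_C=\min_{\bO\in\bD}\cost_C(\bO)$. Say that $C$ \emph{exposes} $f$ if $\cost_C(\bO(f))<\beta_C$.

\begin{lemma}\label{lem:expose}
Any tuple $C$ exposes at most a $k^{-d/8}$ fraction of the balanced functions.
\end{lemma}
\begin{proof}
Let $\psi(f)=\sum_i\|e_i-c_{f(i)}\|^z$, and let $G$ be the set of balanced $f$ with $2\psi(f)<\beta_C$. If $f,g\in G$, then
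\[
\cost_C(\bO(f,g))\le\psi(f)+\psi(g)<\beta_C .
\]
So $\bO(f,g)$ is not a decoy, and $h(f,g)<d/32$. Thus $G$ lies in a Hamming ball of radius $d/32$, and
\[
|G|\le k^{d/32}\sum_{j\le d/32}\binom dj\le(32ek)^{d/32}\le k^{d/4},
\]
where we used $32e\le2^7\le k^7$. If $C$ exposes $f$, then $\sigma\circ f\in G$ for some permutation $\sigma$ of $[k]$. Hence at most $k!\,|G|\le k^{d/8}k^{d/4}$ functions are exposed.

On the other hand, split $[d]$ into $m$ blocks of size $k$ and map each block bijectively to $[k]$. This produces $(k!)^m\ge k^{d/2}$ balanced functions. \qed
\end{proof}

For part (a), take the family of all $\bO(f)$. Each member arises from exactly $k!$ functions. Lemma~\ref{lem:decoy} gives $\beta_C>(1+\eps)U$ for every $C$, so a tuple that satisfies~\eqref{eq:list} for $\bO(f)$ exposes $f$. By Lemma~\ref{lem:expose}, the list has at least $k^{d/8}/2=k^{\Omega(k/\eps)}$ tuples.

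For part (b), choose a balanced $f$ uniformly at random, and let $\ctd=\bD\cup\{\bO(f)\}$. By Lemma~\ref{lem:decoy}, the only acceptable output is $\bO(f)$. On input $C$, let $\actd$ return $\bO(f)$ if $C$ exposes $f$, and otherwise a cheapest decoy, chosen as a function of $C$ alone. This is a valid partition algorithm.

Suppose that the algorithm makes at most $Q$ queries, and fix its random bits. Consider its run when all queries are answered as if $\ctd=\bD$, stopped if it attempts more than $Q$ queries. This run does not depend on $f$. The true run can succeed only if this run calls $\actd$ on a tuple exposing $f$, tests $\bO(f)$ for membership, or outputs $\bO(f)$. Each call has probability at most $k^{-d/8}$ of exposing $f$. Each tested or output clustering equals $\bO(f)$ with probability at most $k!/k^{d/2}\le k^{-d/8}$. The success probability is therefore at most $(Q+1)k^{-d/8}$, which forces $Q=k^{\Omega(k/\eps)}$. This completes the proof of Theorem~\ref{thm:lower}.

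\section{Extension to deterministic algorithms}\label{sec:det}

It remains to prove the last sentence of Theorem~\ref{thm:upper}. We run {\bf Candidates} on every outcome of a small admissible sample space, and then prune the output.

\subsection{The algorithm}

Compute $A$ using Fact~\ref{fact:seed}(b). Let $n'=\max(n,T)$, and find a prime $\pi$ with $2n'\le\pi\le4n'$. Build a table $\tau:\mathbb Z_\pi\to X$ in which each $x$ occupies at least $\lceil n'D_x^z/\Phi_A(X)\rceil$ cells. This is possible because these numbers add up to at most $n'+n$. If $\Phi_A(X)=0$, any table will do.

For each $(j_0,j_1,j_2)\in\mathbb Z_\pi^3$, run {\bf Candidates} with $b=\tau(j_0)$ and $x_i=\tau(j_1+ij_2)$. Let $S$ be the multi-set of all $\pi^3Z$ outputs. For $y\in S$, let $R(y)$ be the least radius for which $B(y,R(y))$ contains at least $q\pi^3$ elements of $S$. Go through $S$ in order of nondecreasing $R(y)$, and keep $y$ if $B(y,R(y))$ is disjoint from the balls of all points kept before. Return the set $F$ consisting of $A$ and the kept points. This greedy pruning is in the style of~\cite{mp}.

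\subsection{Analysis}

The running time is polynomial in $n$, $d$ and $|S|$, which is $\poly(n,d)\cdot k^{O(1/\eps)}$. The kept balls are disjoint and each contains at least $q\pi^3$ elements of $S$. So at most $Z/q=k^{O(1/\eps)}$ points are kept.

For uniform $(j_0,j_1,j_2)$, the values $j_1+ij_2$ with $1\le i\le T<\pi$ are uniform and pairwise independent, as in two-point sampling~\cite{cg}. The table guarantees $4\Phi_A(X)p(x)\ge D_x^z$. Hence the tuple $(b,x_1,\dots,x_T)$ is admissible, and by Corollary~\ref{cor:hit} every ball $B_O$ contains at least $q\pi^3$ elements of $S$.

Fix $O$, and take any $y\in S\cap B_O$. Since $B_O\subseteq B(y,18s_O)$, we have $R(y)\le18s_O$. By the greedy rule, some kept point $y'$ satisfies $\|y-y'\|\le2R(y)\le36s_O$. So $y'\in B(\mu_O,45s_O)$, and Lemma~\ref{lem:ball} shows that $y'$ satisfies~\eqref{eq:goal}. This completes the proof of Theorem~\ref{thm:upper}.

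\section{Conclusion}

For every fixed $z\ge1$, both the optimal list size and the number of queries needed for constrained $(k,z)$-clustering are $k^{\Theta(k/\eps)}$. We have not tried to optimize the constant in the exponent or its dependence on $z$.

Our lower bound concerns lists and black-box access to the constraints. It does not rule out faster algorithms for a particular family $\ctd$. In particular, it remains open whether unconstrained $k$-means or $k$-median can be $(1+\eps)$-approximated in time $2^{O(k/\eps)}\poly(n,d)$. By Theorem~\ref{thm:lower}(a), such an algorithm could not work by listing good centers for all Voronoi partitions.

\end{document}
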